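\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\GF}[1]{{\mathbb F}_{2^{#1}}}
\newcommand{\tr}[1]{{\rm Tr}_{1}^{#1}}
\numberwithin{equation}{section}

\begin{document}

\title{The Classification of Binomial Niho Bent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, all bent functions that are sums of two Niho power
functions are determined. We prove the conjecture of Dobbertin
{\em et al.} that one of the terms has to be quadratic, and we show
that the known list of binomials is complete. Thus, only translation,
Subiaco and Adelaide hyperovals arise from binomials. An example in
eight variables shows that the conjecture does not extend to three terms.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}
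Bent functions, defined by Rothaus \cite{Ro76}, are the Boolean
functions in an even number of variables that lie farthest from the
affine ones. No general description of them is known, so much
attention goes to those having a short trace representation. Functions
with Niho exponents are of special interest here. Carlet and Mesnager
\cite{CaMe11} identified the bent ones with a slight extension of
Dillon's class $H$ and thereby with o-polynomials, which describe the
hyperovals of Desarguesian planes of even order.

\subsection{Notation}
Throughout, $n=2m$ with $m\geq2$, $q=2^m$ and $N=q+1$. We write
$\bar t=t^q$ for $t\in\GF n$ and $\tr k$ for the absolute trace of
$\GF k$, and we put $S=\{u\in\GF n\mid u^N=1\}$. A Boolean function $f$
on $\GF n$ is {\em bent} if
\[\hat\chi_f(c)=\sum_{t\in\GF n}(-1)^{f(t)+\tr n(ct)}=\pm q
\quad\mbox{for all } c\in\GF n\enspace.\]

Laurent polynomials have coefficients in the algebraic closure of
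${\mathbb F}_2$. An {\em exponent} of such a polynomial is the degree
of a nonzero term, and the polynomial {\em vanishes on} a set of real
numbers if it has no exponent there. The $2$-adic valuation is denoted
by $\nu$. For an integer $I\geq0$ with binary expansion
$\sum_{j\in E}2^j$, let $\Sigma(I)$ be the set of all sums
$\sum_{j\in E}\pm2^j$. These are the exponents of $(Y+Y^{-1})^I$. In
particular, for $i<j$ the set $\Sigma(2^j-2^i)$ consists of the integers
$x$ with $\nu(x)=i$ and $|x|<2^j$.

\subsection{Niho bent functions}
A {\em Niho exponent} is an integer $d$ congruent to a power of $2$
modulo $q-1$. Under the trace it can be normalized as $d=(q-1)s+1$,
where $s$, possibly written as a fraction, is read modulo $N$. The
values $s=0,1$ give linear functions, and $s=\frac12$ gives the
{\em quadratic term} $\tr m(at^{q+1})$ with $a\in\GF m$.

Dobbertin, Leander, Canteaut, Carlet, Felke and Gaborit \cite{Do06}
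studied the functions
\begin{equation}\label{eq:bin}
f(t)=\tr n(\alpha_1t^{d_1}+\alpha_2t^{d_2})
\end{equation}
with Niho exponents $d_1$ and $d_2$. They conjectured
\cite[Section~3]{Do06} that such a function can be bent only if one of
its terms is the quadratic one, and they found three bent classes of
this form. One class corresponds to a translation hyperoval
\cite{CaMe11}. Helleseth, Kholosha and Mesnager \cite{HeKhMe12} proved
that the other two correspond to the Subiaco \cite{ChPePiRo96} and
Adelaide \cite{ChOKePe03} hyperovals, and they removed a restriction on
the coefficients for $m\equiv2\pmod4$. Later, Budaghyan, Kholosha,
Carlet and Helleseth \cite[Section~IV]{BuKhCaHe14} wrote every Niho bent
function, up to equivalence, as a sum of functions that each contain the
quadratic term. They relate this to the conjecture, but note that the
resulting coefficient still has to be shown nonzero. We shall see in
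Section~\ref{sec:ex} that a Niho bent function can lack the quadratic
term.

We prove the conjecture and settle the binomial case for all $m$, all
exponents and all coefficients.

\begin{theorem}\label{th:main}
Let $d_1,d_2$ be Niho exponents and $\alpha_1,\alpha_2\in\GF n$. Then
the function \eqref{eq:bin} is bent if and only if, up to a linear term,
\[f(t)=\tr m(at^{q+1})+\tr n(bt^{(q-1)s+1})\enspace,\]
where $a\in\GF m^*$ and either $b=0$, or $b^{q+1}=a$ and one of the
following holds:
\begin{enumerate}
\item[(i)] $s=3$ (Subiaco hyperovals);
\item[(ii)] $s=\frac14$ and $m$ is odd (translation hyperovals);
\item[(iii)] $s=\frac16$ and $m$ is even (Adelaide hyperovals).
\end{enumerate}
\end{theorem}

The listed functions are bent by \cite{Do06} and
\cite[Subsection~3.2]{HeKhMe12}, so only the converse needs a proof.
Section~\ref{sec:crit} sets up the necessary conditions that we use.
The conjecture is proved in Section~\ref{sec:noquad}, and the second
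exponent is found in Section~\ref{sec:quad}.

\section{Conditions on the Coefficients}\label{sec:crit}
Let $f(t)=\sum_i\tr n(\alpha_it^{(q-1)s_i+1})$ be bent, for the moment
with any number of terms. As in \cite{Ab17}, for $y\in\GF m$ and
$u\in S$ write
\[f(yu)=\tr m(yg(u)),\quad\mbox{where}\quad
g(u)=\sum_i\big(\alpha_iu^{1-2s_i}+\bar\alpha_iu^{2s_i-1}\big)\in\GF m\enspace.\]
The next lemma is one half of a criterion of Abdukhalikov and Ho
\cite[Section~5]{AbHo19}, an analog of Glynn's criterion for
o-polynomials \cite{Gl89}. We include a proof.

\begin{lemma}\label{le:global}
If $0\leq I<q-1$ and $x\in\Sigma(q-1-I)$ then
$\sum_{u\in S}g(u)^Iu^{-x}=0$.
\end{lemma}

\begin{proof}
Summation over $y$ gives $\hat\chi_f(c)=q(N_c-1)$, where $N_c$ is the
number of zeros of $g(u)+cu+c^qu^{-1}$ on $S$. Hence $N_c\in\{0,2\}$ and
\[\sum_{u\in S}\prod_{j=0}^{m-1}\big(g(u)+cu+c^qu^{-1}\big)^{2^j}=1
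\quad\mbox{for all } c\in\GF n\enspace.\]
The left-hand side is a polynomial in $c$ of degree less than $q^2$, so
it is constant. If $0\leq i,i'<q$ have no common binary digit, its
coefficient at $c^{i+qi'}$ is $\sum_ug(u)^{q-1-i-i'}u^{i-i'}$.
\end{proof}

The even integers in $[-q,q]$ form a complete residue system modulo
$N$, and we use them as the exponents of $g$. The terms $u^{\pm q}$ come
from a linear term of $f$ and are dropped. If $g$ is now constant then
the constant is nonzero, and we have the case $b=0$ of
Theorem~\ref{th:main}. Otherwise, let $2^r$ be the largest power of $2$
dividing all exponents of $g$, and put $M=q/2^r$. Then $1\leq r<m$ and
\[g(u)=G(u^{2^r})\enspace,\]
where the Laurent polynomial $G(X)$ has all its exponents in $(-M,M)$
and at least one of them is odd.

\begin{lemma}\label{le:local}
If $w_0,\dots,w_{r-1}\in\{G,X^M,X^{-M}\}$ then $\prod_jw_j^{2^j}$ has no
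odd exponent in $[-M,M]$. Equivalently, for $0\leq i<2^r$ and
$x\in\Sigma(i)$, the polynomial $G^{2^r-1-i}$ has no odd exponent in
$[(x-1)M,(x+1)M]$.
\end{lemma}

\begin{proof}
The products in question are the polynomials $P=G^IX^{xM}$ with
$I=2^r-1-i$ and $x\in\Sigma(i)$. Let $y$ be odd with $|y|<M$. Then
$x+2^ry\in\Sigma(q-1-I)$, and $X=u^{2^r}$ turns $PX^{-y}$ into
$g(u)^Iu^{-x-2^ry}$. So the sum of $PX^{-y}$ over $S$ is zero. All
exponents of $PX^{-y}$ lie in $(-q,q)$, so this sum is the coefficient
of $X^y$ in $P$.
\end{proof}

In particular $r\geq2$, as was already known \cite{AbHo19,BuKhCaHe14}.
For a binomial \eqref{eq:bin}, the polynomial $G$ has one of the
following shapes, where $\alpha\beta\neq0$ and $0<\kappa,\lambda<M$:
\begin{enumerate}
\item[(A)] $\alpha X^\kappa+\bar\alpha X^{-\kappa}+\beta X^\lambda+\bar\beta X^{-\lambda}$
with $\kappa$ odd and $\lambda$ even;
\item[(B)] $\alpha X^\kappa+\bar\alpha X^{-\kappa}+\beta X^\lambda+\bar\beta X^{-\lambda}$
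with $\kappa<\lambda$ both odd;
\item[(C)] $a_0+\alpha X^\kappa+\bar\alpha X^{-\kappa}$ with $\kappa$ odd
and $a_0\in\GF m$, possibly zero.
\end{enumerate}
By {\em rescaling} we mean replacing $G(X)$ with $cG(\theta X)$, where
$c,\theta$ are nonzero elements of the algebraic closure. This does not
change the exponents of any power of $G$, so it preserves the conclusion
of Lemma~\ref{le:local}.

\section{Binomials without the Quadratic Term}\label{sec:noquad}
The two propositions of this section show that $G$ has a nonzero
constant term, which is the conjecture of \cite{Do06}.

\subsection{One odd exponent}
\begin{proposition}\label{pr:A}
Shape {\rm(A)} does not occur. In shape {\rm(C)} we have
$a_0^2=\alpha\bar\alpha$.
\end{proposition}

\begin{proof}
Assume the contrary. After rescaling, $G=U+B^2$ with
$U=X^\kappa+X^{-\kappa}$, where either $B$ is a constant different from
$1$, or $B=b_1X^\ell+b_2X^{-\ell}$ with $\ell=\lambda/2$ and
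$b_1b_2\neq0$. Let $K_0$ be the set of Laurent polynomials with no odd
exponent in $(-M,M)$, and define
\[K_{\tau+1}=\{\phi\mid G\phi^2,\ X^M\phi^2,\ X^{-M}\phi^2\in K_\tau\}\enspace.\]
Lemma~\ref{le:local} says that $1\in K_r$. For $\tau\geq1$ put
$L_\tau=(M-\kappa)/2^\tau$, which is not an integer, and consider the
statement
\[(C_\tau)\qquad\mbox{every element of $K_\tau$ vanishes on }|j|<M-L_\tau\enspace.\]
Since $1\in K_r$, the statement $(C_r)$ is false.

{\em Step 1: $(C_\tau)$ implies $(C_{\tau+1})$.} Suppose that both
$X^{\pm M}\phi^2$ vanish on $|j|<M-L_\tau$. Then $\phi=\phi_0+\phi_1$,
where the exponents of $\phi_0^2$ satisfy $|j|<L_\tau$ and those of
$\phi_1^2$ satisfy $|j|>2M-L_\tau$. Since $L_\tau+\kappa\leq M-L_\tau$,
\begin{equation}\label{eq:inner}
\begin{array}{l}
\mbox{on $|j|<M-L_\tau$, the polynomial $G\phi^2$ agrees with $G\phi_0^2$,}\\
\mbox{and its odd part there is the whole of $U\phi_0^2$.}
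\end{array}
\end{equation}
If $(C_\tau)$ holds and $\phi\in K_{\tau+1}$, this gives $\phi_0=0$, as
required.

{\em Step 2: the set $K_2$.} Put $L=L_2$ and take $\psi\in K_2$. Then
$UX^{\pm2M}\psi^4$ and $UG^2\psi^4$ vanish on $(-M,M)$. No cancellation
occurs in the first product, because $\kappa\not\equiv-\kappa\pmod4$.
Hence $\psi$ vanishes on $L<|j|<M-L$. Let $\psi_0$ be the part of $\psi$
with $|j|<L$. The other part contributes nothing to $UG^2\psi^4$ on
$(-M,M)$. Using
\[UG^2=X^\kappa(1+X^{-\kappa}+B)^4+X^{-\kappa}(1+X^\kappa+B)^4\]
and separating the exponents modulo $4$, we obtain that
\begin{equation}\label{eq:E}
\begin{split}
(1+X^{-\kappa}+B)\psi_0&\ \mbox{ vanishes on }\ (-L-\kappa/2,\,L)\enspace,\\
(1+X^{\kappa}+B)\psi_0&\ \mbox{ vanishes on }\ (-L,\,L+\kappa/2)\enspace.
\end{split}
\end{equation}
If $B\neq1$ is constant, the largest exponent of a nonzero $\psi_0$ would
violate the first condition. So $(C_2)$ holds, and then $(C_r)$ holds, a
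contradiction. From now on $B=b_1X^\ell+b_2X^{-\ell}$. We need two facts.

(a) {\em If all exponents of $\psi_0$ have the same parity then
$\psi_0=0$.} Separate \eqref{eq:E} by parity. For odd $\ell$ this gives
$\psi_0=0$ at once. For even $\ell$, the conditions on
$X^{\pm\kappa}\psi_0$ show that the exponents of $\psi_0$ satisfy
$|j|<\delta=\min(L,\kappa/2-L)$. Moreover, $(1+B)\psi_0$ vanishes on
$|j|<L+\kappa/2$, and $3\delta\leq L+\kappa/2$. If $\ell<2\delta$, it
follows that $(1+B)\psi_0=0$. If $\ell\geq2\delta$, then $\psi_0$ and
$B\psi_0$ have no common exponent. In both cases $\psi_0=0$.

(b) {\em If $\kappa<L$ and $\ell<L$ then $\psi_0=0$.} By \eqref{eq:E},
$U\psi_0$ vanishes on $(-L,L)$. So the coefficients of $\psi_0$ on
$|j|<L+\kappa$ agree with a two-sided sequence $\pi$ of period $2\kappa$.
Let $X$ act on sequences as the shift and put $V=1+X^\kappa$, so that
$V^2\pi=0$. The second condition in \eqref{eq:E}, taken on $|j|\leq\kappa$,
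involves only these coefficients and covers a full period. Hence
$(V+B)\pi=0$. The roots of $V$ are simple, while the nonzero roots of $B$
have even multiplicity. Therefore $\gcd(V^2,V+B)$ divides $V$, and
$V\pi=0$. Thus $\pi$ has period $\kappa$. It is zero on $(L,L+\kappa)$,
so $\pi=0$.

{\em Step 3.} By (a) we have $1\notin K_2$, so $r\geq3$, and it suffices
to prove $(C_3)$. Take $\phi\in K_3$. By Step 2 and (a), both
$X^{\pm M}\phi^2$ vanish on $|j|<M-L$, so \eqref{eq:inner} applies with
$\tau=2$. Put $\psi=G\phi^2\in K_2$. Then the odd part of $\psi_0$ is
$U\phi_0^2$. Suppose that $\phi_0\neq0$. The extreme exponents of
$U\phi_0^2$ differ by at least $2\kappa$, so $\kappa<L$, and (b) gives
$\ell>L$. But then $B^2\phi_0^2$ vanishes on $(-L,L)$. So $\psi_0$ is
nonzero and has only odd exponents, contrary to (a).
\end{proof}

\subsection{Two odd exponents}
\begin{proposition}\label{pr:B}
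Shape {\rm(B)} does not occur.
\end{proposition}

\begin{proof}
{\em Step 1: $G$ factors.} Let $G_+,G_-$ be the parts of $G$ with
positive and negative exponents, and split $G^{2^r-1}=P_++P_-$ likewise.
All exponents of $G^{2^r-1}$ are odd, so it vanishes on $[-M,M]$ by
Lemma~\ref{le:local}. Multiplying by $G$ gives $GP_\pm=G_\pm^{2^r}$.
Hence every nonzero root of $G$ is a root of both $G_+$ and $G_-$. Such a
root exists, so $\alpha/\beta=\bar\beta/\bar\alpha$ and
$G=G_+\cdot(1+\gamma X^{-\kappa-\lambda})$ with $\gamma\neq0$. Rescale so
that $\gamma=1$. Then $G_+(1)=0$, and we may assume that
$G_+=X^\kappa+X^\lambda$.

Write $\kappa+\lambda=2Je$ with $e$ odd and $J=2^p$. The $e$th roots of
unity are roots of $G$, hence of $G_+$, so $\lambda-\kappa=2he$ for an
integer $h$. Thus $\lambda=(J+h)e$ and $\kappa=(J-h)e$, where $0<h<J$ and
$h$ is odd. With $Y=X^e$,
\[G=(Y^h+Y^{-h})(Y^J+Y^{-J})\enspace.\]
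The root $1$ has multiplicity $2J+2$ in $G$ and $2$ in $G_+$. Since $G$
divides $G_+^{2^r}$, we get $2J\leq2^r$.

{\em Step 2: $h=1$.} For $i=0,2,\dots,2^r-2$, the odd numbers
$E_i=\lambda(2^r-1-i)-iM$ decrease in steps of $2M+2\lambda$ from a
positive to a negative value. So for some $i$ we have
$-M<E_i<M+2\lambda$, and one of $E_i$, $E_i-2\lambda$ lies in $(-M,M)$.
Put $I=2^r-1-i$ and $Z=Y^{-2}$. Then
\[G^IX^{-iM}=X^{E_i}(1+Z^h)^I(1+Z^J)^I\enspace.\]
If $h>1$, the only solution of $hx+Jy=h+J$ in nonnegative integers is
$x=y=1$. As $I$ is odd, both $E_i$ and $E_i-2\lambda$ are then exponents,
contrary to Lemma~\ref{le:local}.

So $G=(Y+Y^{-1})^{J+1}$. Put $\mu=M/e>J+1$. Lemma~\ref{le:local} now says
that
\begin{equation}\label{eq:W}
\Sigma\big((J+1)(2^r-1-i)\big)\cap[(x-1)\mu,(x+1)\mu]=\emptyset
\end{equation}
for all even $i$ with $0\leq i<2^r$ and all $x\in\Sigma(i)$. The next two
steps show that
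\begin{equation}\label{eq:exc}
2^r=2J\quad\mbox{and}\quad 2J^2-J-3<\mu<2J^2-J+1\enspace.
\end{equation}

{\em Step 3: $\mu\leq3J$.} Call $\tau\geq1$ {\em good} if there are an
odd $I$ with $0<I<2^\tau$, an $x\in\Sigma(2^\tau-1-I)$ and a
$z\in\Sigma((J+1)I-1)$ such that $|z-x\mu|\leq\mu$. In that case
$z\pm1\in\Sigma((J+1)I)$, so $r$ is not good by \eqref{eq:W}. The
following values are good:
\begin{itemize}
\item $\tau\leq p$, with $I=2^\tau-1$, $x=0$ and $z=J-2^\tau+2$;
\item $\tau=p+1$ if $J\geq4$, with $I=2J-3$ and $x=2$. Here
$(J+1)I-1=2J(J-1)+(J-4)$, and we take $z=3J-4$ if $\mu\leq3J-4$ and
$z=5J+4$ otherwise;
\item $\tau=4$ if $J=2$, with $I=9$, $x=2$ and $z=6$.
\end{itemize}
Further, if $\tau$ is good with data $I,x,z$ then so is $\tau+p+1$.
Indeed, for $I'=2JI+1$ we may take
\[x'=2Jx+x_0,\ \ x_0\in\{\pm2,\pm6,\dots,\pm(2J-2)\},\qquad
z'=2Jz+z_0,\ \ z_0\in\{\pm J,\pm3J\}\enspace.\]
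Choose $x_0$ with $|2J(z-x\mu)-x_0\mu|\leq2\mu$. Since $J\leq\mu\leq3J$,
some $z_0$ then gives $|z'-x'\mu|\leq\mu$. So every $\tau$ is good, except
possibly $\tau=2$ when $J=2$. Hence $J=r=2$ and $3<\mu\leq6$, and
\eqref{eq:exc} holds.

{\em Step 4: $\mu>3J$.} Put $R=2^rJ$ and $\rho_j=2^r-(J+1)(j+1)$, so that
$(J+1)(2^r-1-j)=R+\rho_j$. For even $j$ the number $\rho_j$ is odd, and
$\rho_0>0$. Let $i\geq2$ be the least even index with $\rho_i<0$, and put
$\rho=\rho_{i-2}$ and $\sigma=-\rho_i$. Then $\rho+\sigma=2J+2<\mu$. Also
$3(i-1)<2^r$, so $i<2^r$, and $i+2<2^r$ if $i\geq4$.

For even $j<i$, the least positive element of $\Sigma(R+\rho_j)$ is
$R-\rho_j$, and it increases with $j$. Induction on $j$, using
\eqref{eq:W} with $x=j$, gives $R-\rho_j>(j+1)\mu$.

Consecutive elements of $\Sigma(D)$ differ by $2(2^b-(D\bmod2^b))$ for
some binary digit $2^b$ of $D$. For $D=R-\sigma$ this is at most
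$2\sigma<2\mu$. So \eqref{eq:W} forces $R-\sigma<(x-1)\mu$ for every
positive $x\in\Sigma(i)$. In particular,
\begin{equation}\label{eq:pinch}
R-\sigma<(i-1)\mu<R-\rho\enspace.
\end{equation}
If $i\equiv2\pmod4$ and $i>2$, we may also take $x=i-4$, which gives the
false inequality $\sigma-\rho>4\mu$. If $4\mid i$, then
$R+\rho_{i+2}=R-\rho-2\sigma$ lies between $(i-3)\mu$ and $(i-1)\mu$ by
\eqref{eq:pinch}. This contradicts \eqref{eq:W} with $i+2$ in place of $i$
and $x=i-2$. Therefore $i=2$. Now $\rho<\sigma$ gives $2^r<2J+2$, so
$2^r=2J$, and \eqref{eq:pinch} becomes \eqref{eq:exc}.

{\em Step 5.} We exclude \eqref{eq:exc} by Lemma~\ref{le:global} with
$I=2^r+1$. Note that $M\geq4$, since $M>\lambda\geq3$. We have
$(J+1)I=2J^2+2J+J+1$, so both numbers $(2J^2\pm(J-1))e$ are exponents of
$G^I$. By \eqref{eq:exc} they lie in $(M,3M)$. They are odd and their sum
is divisible by $4$, so one of them, say $E$, is $3$ modulo $4$. Then
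$y=(E-2M-1)/2$ is odd with $|y|<M/2$, and
\[2^rE\equiv2^{r+1}y+2^r-2\pmod N\enspace.\]
The right-hand side belongs to $\Sigma(q-1-I)$. By Lemma~\ref{le:global},
applied before rescaling, $G^I$ has another exponent
$E'\equiv E\pmod N$. But $E'-E$ is even and
$|E'-E|<(q+M)+3M<2N$, a contradiction.
\end{proof}

\section{Binomials with the Quadratic Term}\label{sec:quad}
By Section~\ref{sec:noquad} we have
$g(u)=a_0(1+\eta u^k+\eta^{-1}u^{-k})$, where $a_0\neq0$, $\eta\in S$ and
$0<k=2^r\kappa<q$. This gives $b^{q+1}=a$ in Theorem~\ref{th:main}. Since
$k\equiv\pm(1-2s)\pmod N$, it remains to show that
\begin{equation}\label{eq:goal}
k=q-4,\quad\mbox{or}\quad k=q/2\mbox{ with $m$ odd},\quad\mbox{or}\quad 3k=2q+4\enspace.
\end{equation}
These give (i), (ii) and (iii) respectively, as the last equation forces
$m$ to be even. We do not assume that $k$ is coprime to $N$.

Let $Q(Y)=1+Y+Y^{-1}$. Expanding $Q(Y^{2^A})/Q(Y)$ shows that the
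exponents of $Q^{2^A-1}$ form the set
\[Z_A=\{z\mid |z|<2^A,\ |z|\not\equiv2^A\ (\bmod\ 3)\}\enspace.\]
If $1\leq A<\tau<T$ and $I=(2^A-1)+(2^T-2^\tau)$, the exponents of $Q^I$
are the distinct numbers $z_0+2^\tau z_1$ with $z_0\in Z_A$ and
$z_1\in Z_{T-\tau}$.

Lemma~\ref{le:local} with $i=0$ gives $1\notin Z_r$, so $r$ is even. As
$3\in Z_r$, it also gives $3\kappa>M$, so $3k>N$. If $r=m-1$ then $k=q/2$
and $m$ is odd. We therefore assume that $r\leq m-2$.

\begin{lemma}\label{le:test}
Let $z=2^\tau\pm1$ and $zk\equiv x\pmod N$, where $|x|<N$ and
$x=x_0+x_1$ with $0<|x_0|<2^\tau$. Put $A=\nu(x_0)$ and $T=\nu(x_1)$.
Assume that $\tau<T<m$ and that $A$ and $T-\tau$ are odd. Then
$z'k\equiv x\pmod N$ for some $z'=z_0+2^\tau z_1\neq z$ with $z_0\in Z_A$
and $z_1\in Z_{T-\tau}$. Moreover, $(A,T)\neq(1,\tau+1)$.
\end{lemma}

\begin{proof}
Take $I$ as above. We have $x_0\in\Sigma(2^\tau-2^A)$. Since
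$|x_1|<q+2^\tau$, also $x_1\in\Sigma(q-2^T)$. Hence $x\in\Sigma(q-1-I)$.
As $z$ is an exponent of $Q^I$, Lemma~\ref{le:global} yields $z'$.

Suppose that $(A,T)=(1,\tau+1)$, and write $x=2y_0+2^{\tau+1}y_1$ with
$x_0=2y_0$. Both $x$ and $2y_1-2^{m-\tau+1}y_0\equiv2^{-\tau}x\pmod N$ lie
in $(-N,N)$ and have valuation $1$. Since $4\mid k$, neither is congruent
to $0$ or $\pm k$ modulo $N$. This excludes
$z'\in\{0,\pm1,\pm2^\tau,-z\}$. For the two remaining values of $z'$, the
number $|z'-z|$ is a power of $2$, which would give $N\mid k$.
\end{proof}

\subsection{$r\geq4$}
Put $\xi=k/q\in(\frac13,1)$ and $\delta=|2\xi-1|>0$. Let $\tau\geq3$ be the
least odd integer with $2^{\tau-1}\delta>1-\xi$. Then
$2^{\tau-1}\delta<3+\xi$, because both $4\delta$ and $4(1-\xi)$ are less
than $3+\xi$. Hence $1<|z\xi-2^{\tau-1}|<3$ for one of $z=2^\tau\pm1$. So
$|z\kappa-cM|<M$ for one of $c=2^{\tau-1}\pm2\in\Sigma(2^\tau-2)$. If
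$\tau<r$ then $z\kappa$ is an exponent of $G^{2^r-2^\tau+1}$, contrary to
Lemma~\ref{le:local}. Therefore $\tau>r$ and
\[2^{r-2}\delta\leq1-\xi\enspace.\]
In particular, $\xi\geq\frac37$.

Now choose $z=2^r\pm1$ with $z\kappa\equiv3\pmod4$, and let $c$ be the even
integer with $|z\xi-c|<1$. Since $|z\xi-2^{r-1}|\leq2-\xi$, we have
$c\in\{2^{r-1},2^{r-1}\pm2\}$. Also $|zk-cq|\leq q-2^r$, so $x=zk-cN$
satisfies $|x|<q$. Apply Lemma~\ref{le:test} with $\tau=r$,
\[x_0=2^r-c,\qquad x_1=2^r(z\kappa-1)-cq,\qquad T=r+1\enspace.\]
It shows that $c=2^{r-1}$ and that $x=z'k-c'N$, where $c'\neq c$ and
$z'=z_0+2^rz_1$ with $z_0\in Z_{r-1}$ and $|z_1|\leq1$. Here
$c'\equiv c\pmod{2^r}$ and $|c'|<|z'|+1\leq3\cdot2^{r-1}$, so
$c'=-2^{r-1}$. Thus $(z-z')\kappa=N$ and $z'\equiv2\pmod4$. Further,
$|z'k+2^{r-1}q|=|zk-cq-2^r|\leq q$, whence
\[|z'+2^r|\,\xi\leq1+2^{r-1}\delta\leq3-2\xi\leq5\xi\enspace.\]
So $z_0=\pm2$, which is not in $Z_{r-1}$. This case is therefore impossible.

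\subsection{$r=2$}
Here $m\geq4$, and we now put $\xi=k/N>\frac13$. By the last claim of
Lemma~\ref{le:test} with $\tau=2$ and $x_0=2$, neither $3k$ nor $5k$ is
congruent modulo $N$ to an $x\equiv10\pmod{16}$ with $|x|<N$. Taking
$x=3k-2N$ gives $k\equiv12\pmod{16}$. Taking $x=5k-2N$ then gives
$\xi>\frac35$. As $k$ is even, $\xi\neq\frac79$, and two cases remain.

\smallskip
{\em The Adelaide case $\frac35<\xi<\frac79$.} The number
$\Delta=3k-2N-2$ is divisible by $16$, and $|\Delta|<q$. If $\Delta=0$ then
\eqref{eq:goal} holds. Suppose that $\Delta\neq0$ and put $T=\nu(\Delta)$,
so that $4\leq T<m$. We claim that
\begin{equation}\label{eq:close}
(2^\tau+1)(2-3\xi)<1\quad\mbox{for all even $\tau$ with } 2\leq\tau\leq T-2\enspace.
\end{equation}
This holds for $\tau=2$. At the first failure, $z=2^\tau+1$ satisfies
$1\leq z(2-3\xi)<4$. Then the even integer $x=zk-\frac{2z-4}3N$ lies in
$(0,N)$. From $3x=z\Delta+2z+4N$ we get
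$x\equiv2+2^{\tau+1}\pmod{2^{\tau+2}}$, contrary to the last claim of
Lemma~\ref{le:test}. This proves \eqref{eq:close}.

Next apply Lemma~\ref{le:test} with
\begin{align*}
\tau=2,\quad z=3,\quad x&=3k-2N=2+\Delta&&\mbox{if $T$ is odd},\\
\tau=3,\quad z=9,\quad x&=9k-6N=6+3\Delta&&\mbox{if $T$ is even}.
\end{align*}
Write $\xi=k'/N'$ in lowest terms, so $N'$ is odd and $4\mid k'$. The lemma
gives $z'\neq z$ with $z'\equiv z\pmod{N'}$, and $z_0\in\{0,\pm1\}$ with
$z_0\equiv z'\pmod{2^\tau}$, such that
\begin{equation}\label{eq:mod3}
|z'-z_0|<2^T\quad\mbox{and}\quad|z'-z_0|\not\equiv2^T\pmod3\enspace.
\end{equation}
In particular, $N'\leq|z'-z|\leq2^T+2$. Since
$N'\Delta\equiv3k'-4N'\pmod q$, the positive integer $4N'-3k'$ has
valuation $T$. It is less than $11N'/5<3\cdot2^T$, so
\[4N'-3k'=2^T\enspace.\]
Hence $N'\equiv2^T\pmod3$ and $N'>5\cdot2^T/11$. It follows that
$N'\geq11$ and $|z'-z|\leq2N'$.

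Write $z=2^\tau+\varepsilon$. Then $3\mid z$ and
$\varepsilon\equiv N'\pmod3$. If $z'=z\pm N'$ then $z_0=0$ and
$|z'-z_0|=N'\pm z$. If $z'=z\pm2N'$ then $z_0=-\varepsilon$ and
$|z'-z_0|=2N'\pm(z+\varepsilon)$. By \eqref{eq:mod3}, only $z'=z+2N'$ is
possible, and then $2^T-2N'>z+\varepsilon\geq2$. But
$2^T-2N'=2N'-3k'\equiv2\pmod4$, so this number is at least $6$. Therefore
$2-3\xi\geq6/N'>12/2^T$. This contradicts \eqref{eq:close} for the even
$\tau\in\{T-3,T-2\}$.

\smallskip
{\em The Subiaco case $\xi>\frac79$.} Put $l=N-k\equiv5\pmod{16}$ and
$\gamma=l/N<\frac29$. If $l=5$ then \eqref{eq:goal} holds. Suppose that
$l\neq5$ and put $T=\nu(l-5)$, so that $4\leq T<m$.

If $(2^{T-2}+1)\gamma>2$, take the least $\tau\geq2$ for which
$z=2^\tau+1$ satisfies $z\gamma>2$. Then $z\gamma<4$, so $x=3N-zl$ has
$|x|<N$. Since $\tau\leq T-2$, we have
$x\equiv(2^\tau-2)+2^{\tau+1}\pmod{2^{\tau+2}}$, contrary to the last claim
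of Lemma~\ref{le:test}.

Otherwise, take $\tau=T-1$ and $z=2^\tau-1$. Then $0<z\gamma<4$, and
$z\gamma\neq2$ because $zl$ is odd. So $x=cN-zl$ has $|x|<N$ for some
$c\in\{1,3\}$, and
\[x\equiv(c+5-2^\tau)+2^{\tau+1}\pmod{2^{\tau+2}}\enspace.\]
Lemma~\ref{le:test} excludes $c=1$. If $c=3$ then $z>2/\gamma>9$, so
$\tau\geq4$ and the lemma applies with $A=3$. It gives $x=c'N-z'l$, where
$z'=z_0+2^\tau z_1\neq z$, $|z_1|\leq1$ and
$z_0\in Z_3=\{0,\pm1,\pm3,\pm4,\pm6,\pm7\}$. Here $|c'-z'\gamma|<1$ and
\begin{equation}\label{eq:cprime}
c'\equiv8+5z_0+2^\tau(1+z_1+2z_0)\pmod{2^{\tau+2}}\enspace.
\end{equation}
Each value of $z_1$ leads to a contradiction.
\begin{itemize}
\item If $z_1=1$ then $(z_0+1)\gamma=c'-3$ is a nonzero integer. As
$\gamma<\frac29$ and $N$ is odd, $N=5l$ or $N=7l$. Both fail modulo $16$.
\item If $z_1=0$ then $|c'|\leq2$, and \eqref{eq:cprime} gives
$z_0\equiv8$, $\pm5$ or $\pm2\pmod{16}$. So $z_0\notin Z_3$.
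\item If $z_1=-1$ then $-6\leq c'\leq0$. Modulo $32$, \eqref{eq:cprime}
leaves only $z_0=4$ and $c'=-4$, and this pair fails modulo $64$.
\end{itemize}
This proves \eqref{eq:goal} and completes the proof of
Theorem~\ref{th:main}.\qed

\section{A Bent Trinomial without the Quadratic Term}\label{sec:ex}
The conjecture is false for three terms. Let $m=4$, take $w\in\GF4$ with
$w^4=w+1$, and take $\beta$ with $\beta+\beta^{-1}=w^{12}$. Since
$\tr4(w^{-12})=1$, we have $\beta\in S$. So
$f_0(t)=\tr4(t^{17})+\tr8(\bar\beta t^{46})$ is a bent function of class
(i). The function $f_0(t+w\bar t)$ is then also bent, and it corresponds to
\[g(u)=1+w+w^{\frac12}(u+u^{-1})+\beta h(u)+\beta^{-1}h(u^{-1})\enspace,\]
where, for $u\in S$,
\[h(u)=\frac{(u+wu^{-1})^3}{(u^{-1}+wu)^2}
=w^{-1}(u^5+wu^3+w^2u+w^3u^{-1})\sum_{j=0}^{16}w^{2j}u^{4j}\enspace.\]
For $|i|\leq3$, the coefficient of $u^{4i}$ in $h$ modulo $u^{17}-1$ is
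\[w^{2i-1}(w^6+w^{25}+w^{10}+w^{29})=w^{2i+7}\enspace.\]
Hence the constant term of $g$ is $1+w+w^{19}=0$. Since $r\geq2$ by
Lemma~\ref{le:local}, all nonlinear terms of $g$ are among these $u^{4i}$.
Dropping the linear term and replacing $t$ with $w^{-7}t$, we conclude that
\[\sum_{i=1}^3\tr8\big((\beta w^{2i}+\beta^{-1}w^{-2i})\,t^{136-30i}\big)\]
is bent. Its Niho exponents $106$, $76$ and $46$ have $s=7$, $5$ and $3$,
whereas the quadratic term has $s=9$.

\end{document}
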